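\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\title{Critical values and periods of deformations\\ of isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an isolated hypersurface singularity is deformed away from its $\mu$-constant stratum, its critical value splits into several values.
We determine the diameter of this set, up to a bounded factor, from the matrix of the connection on the Brieskorn lattice.
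Only the entries joining spectral numbers at distance less than one are needed, and no homogeneity is assumed.
As applications, we compute the speed of splitting in one-parameter deformations and prove a theorem of Zariski--Nagata type for critical values.
\end{abstract}
\tableofcontents

\section{Introduction}
Let $f\colon(\CC^n,0)\to(\CC,0)$ be a holomorphic function with an isolated critical point of Milnor number $\mu$, and let $F(x,t)$ be an unfolding of $f$ over a smooth germ $(T,0)$.
We denote by $\sigma(t)$ the diameter of the set of critical values of $F(\cdot,t)$ near the origin.
By the theorem of Gabrielov, Lazzeri and L\^e \cite{Gab,Laz,Le}, $\sigma(t)$ is zero if and only if the critical point does not split.
Thus the zero set of $\sigma$ is the $\mu$-constant stratum (we allow the addition of constants).
The function $\sigma$ is, up to a bounded factor, the weighted norm of the Lyashko--Looijenga map, which sends $t$ to the configuration of critical values modulo translation.

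The Gauss--Manin connection gives other functions which vanish on this stratum.
Let $\alpha_1\leq\dots\leq\alpha_\mu$ be the spectral numbers of $f$, normalized to lie in $(0,n)$, and set
\[d_{ij}:=1+\alpha_j-\alpha_i.\]
By the work of K.~Saito, Malgrange and M.~Saito \cite{KS,Mal83,MS89}, the Brieskorn lattice of $F$ has a good basis (Definition~\ref{good}).
Let $(p_{ij}(t))$ be the traceless part of the matrix of multiplication by $F$ on the relative Jacobian algebra in such a basis.
We call $p_{ij}$ the \emph{period function} of \emph{degree} $d_{ij}$; see Lemma~\ref{expansion} for the relation with periods.
For a semiuniversal unfolding with the Frobenius structure of these authors, the functions $p_{i1}$ with $0<d_{i1}<1$ are flat coordinates, up to constant factors.
Varchenko's theorem on the constancy of the spectrum \cite{Var1} implies that the period functions of positive degree vanish on the $\mu$-constant stratum.
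This vanishing underlies his bound for the codimension of the stratum \cite{Var2} and the restriction on its tangent cone found by Varchenko and Chmutov \cite{VC}.

These results leave open how $\sigma$ and the period functions compare outside the stratum.
For a quasi-homogeneous $f$, the size of $\sigma$ is given by the weights of the deformation parameters.
This is the starting point for the study of the Lyashko--Looijenga map of simple and simple elliptic singularities \cite{Loo,Jaw,HR}.
A general singularity has no such weights, and the flat coordinates give a wrong answer even for plane curves (Subsection~\ref{example}).
We have not found the general comparison stated in the literature, either as a theorem or as a conjecture.
Our main result gives it.
We write $a\asymp b$ if $c^{-1}b\leq a\leq cb$ near $0\in T$ for some constant $c>0$.

\begin{thm}[see Theorem~\ref{main}]\label{intro1}
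For every isolated hypersurface singularity, every unfolding and every good basis, we have
\[
\sigma(t)\ \asymp\ \max_{d_{ij}>0}|p_{ij}(t)|^{1/d_{ij}}\ \asymp\ \max_{0<d_{ij}\leq 1}|p_{ij}(t)|^{1/d_{ij}}.
\]
\end{thm}

The critical values, measured from their barycenter, are the eigenvalues of $(p_{ij})$, and it is easy to bound eigenvalues by entries.
The theorem contains two further assertions.
First, the eigenvalues bound every entry of positive degree, which is false for an arbitrary family of matrices.
Second, the entries of degree greater than one can be discarded, although the coefficients of the Lyashko--Looijenga map have degrees $2,\dots,\mu$.

The bound on the degree has consequences which do not mention periods.
For example, in any one-parameter deformation with $\sigma\not\equiv0$, the order of $\sigma$ is an integral multiple of $1/d_{ij}$ for some $d_{ij}\in(0,1]$ (Corollary~\ref{exponents}).
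If this order is less than two, it is given by an explicit first-order formula (Corollary~\ref{first}).
For deformations with several parameters we obtain the following.

\begin{thm}[see Theorem~\ref{symbolic}]\label{intro2}
Let $Z\subset(T,0)$ be a reduced analytic germ which is not contained in any smooth hypersurface, and let $m\geq1$ be an integer.
If $\sigma(t)=O(\operatorname{dist}(t,Z)^m)$ near every point of a dense open subset of $Z$, then $\sigma(t)=O(|t|^{m+1})$ near $0$.
\end{thm}

This property fails for the roots of general Weierstrass polynomials (Remark~\ref{roots}).

The proof of Theorem~\ref{intro1} converts an estimate for critical values into a $\mu$-constant family in more variables.
The device of adding a power of a deformation parameter to a function comes from the proofs of the semicontinuity of the spectrum by Varchenko \cite{Var3} and Steenbrink \cite{Ste}.
One new variable detects only the first few Taylor coefficients of the periods.
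We therefore replace the parameter by a product of arbitrarily many new variables.

Our results describe the largest distance between critical values.
We do not treat the smaller clusters into which these values may be grouped.

\section{Brieskorn lattices}
The material of this section is known, and we put it in the form which we need.
General references are \cite{AGV,Her,MS89}.

\subsection{The Brieskorn lattice of an unfolding}
Let $t=(t_1,\dots,t_s)$ be coordinates on $T$, and let $F\in\CC\{x,t\}$ satisfy $F(x,0)=f(x)$.
We denote by $\Omega^\bullet$ the complex of germs at the origin of holomorphic forms on $\CC^n\times T$ relative to $T$.
For a variable $u$ we set
\[
H_F:=\Omega^n[[u]]\big/(u\,d-dF\wedge)\,\Omega^{n-1}[[u]],\qquad
\Omega_F:=H_F/uH_F=\Omega^n/dF\wedge\Omega^{n-1}.
\]
The complex $(\Omega^\bullet,dF\wedge)$ has cohomology only in degree $n$, and $\Omega_F$ is free of rank $\mu$ over $\CC\{t\}$.
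Hence $H_F$ is free of rank $\mu$ over $\CC\{t\}[[u]]$, and its formation commutes with base change in $t$.
It carries the flat meromorphic connection
\[
\nabla_{t_a}[\omega]=[\partial_{t_a}\omega-u^{-1}(\partial_{t_a}F)\omega],\qquad
\nabla_u[\omega]=[\partial_u\omega+u^{-2}F\omega].
\]
This is the connection satisfied by the integrals $\int e^{-F/u}\omega$.
If there are no parameters, we write $H_f$, $\Omega_f$ and $G_f:=H_f[u^{-1}]$.
The restriction of $w\in H_F$ to $t=0$ is denoted by $w(0)\in H_f$.

Suppose that there is only one parameter $\tau$.
Expanding in powers of $\tau$, we define
\[
\Theta\colon H_F\longrightarrow G_f[[\tau]],\qquad [\omega]\longmapsto[e^{-(F-f)/u}\omega].
\]
The exponential factor conjugates $u\,d-dF\wedge$ into $u\,d-df\wedge$, so $\Theta$ is well defined.
It is linear over $\CC\{\tau\}[[u]]$, it satisfies $\Theta\circ\nabla_\tau=\partial_\tau\circ\Theta$, and the constant term of $\Theta(w)$ is $w(0)$.

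\subsection{Good bases and the $V$-filtration}
The Kashiwara--Malgrange filtration $V^\bullet G_f$ is the unique discrete, left continuous, decreasing filtration by $\CC[[u]]$-lattices, indexed by $\QQ$, with the following properties: $uV^\beta=V^{\beta+1}$, each $V^\beta$ is stable under $u\nabla_u$, and $u\nabla_u-\beta$ is nilpotent on $V^\beta/V^{>\beta}$.
An element lies in $V^\beta G_f$ if and only if the asymptotic expansions of all its oscillatory integrals contain only terms $u^\gamma(\log u)^l$ with $\gamma\geq\beta$ \cite{Mal74,AGV}.
The spectral numbers are the jumps, with multiplicities, of the filtration induced on $\Omega_f$.

\begin{defi}\label{good}
A basis $v=(v_1,\dots,v_\mu)$ of $H_F$ is \emph{good} if
\[
u\nabla_{t_a}v=-v\,C_a(t),\qquad u^2\nabla_uv=v\,(U(t)+uA),
\]
where $C_a$ and $U$ have entries in $\CC\{t\}$, $A=\operatorname{diag}(\alpha_1,\dots,\alpha_\mu)$ is a constant rational matrix, and $U_{ij}(0)=0$ whenever $d_{ij}=1+\alpha_j-\alpha_i$ is positive.
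The period functions are
\[p_{ij}:=U_{ij}-\delta_{ij}\,\mu^{-1}\tr U.\]
\end{defi}

\begin{prop}[\cite{KS,Mal83,MS89}; see also \cite{Her}]
Every unfolding has a good basis.
\end{prop}

The existence at $t=0$ is M.~Saito's theorem, and the references extend the basis over a semiuniversal unfolding.
Every unfolding is induced from this one, and good bases are preserved by base change.

\begin{lem}\label{Vform}
If $v$ is a good basis, then $V^\beta G_f$ consists of the series $\sum c_{ik}u^kv_i(0)$ in which $c_{ik}=0$ for $\alpha_i+k<\beta$.
In particular, the $\alpha_i$ are the spectral numbers of $f$.
\end{lem}
\begin{proof}
We have
\[
u\nabla_u(u^kv_j(0))=(\alpha_j+k)u^kv_j(0)+\sum_{\alpha_i\geq\alpha_j+1}U_{ij}(0)u^{k-1}v_i(0).
\]
In the last sum $\alpha_i+k-1\geq\alpha_j+k$ and $\alpha_i>\alpha_j$.
Therefore the filtration in the statement has the properties which characterize $V^\bullet G_f$.
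\end{proof}

The matrix $U$ represents multiplication by $F$ on $\Omega_F$.
Its eigenvalues are thus the critical values of $F(\cdot,t)$.
The coefficients of $u^{-3}$ and $u^{-2}$ in the relation $[\nabla_{t_a},\nabla_u]v=0$ give
\begin{equation}\label{flat}
[C_a,U]=0,\qquad \partial_{t_a}U_{ij}=d_{ij}\,(C_a)_{ij}.
\end{equation}

Put $b(t):=\mu^{-1}\tr U(t)$, so that $b(0)=0$.
If we replace $F$ by $F-b$, then $v$ remains a good basis, with matrices $U-b$ and $C_a-\partial_{t_a}b$.
This changes neither $\sigma$ nor the $p_{ij}$.
We say that $F$ is \emph{normalized} if $\tr U=0$.
In this case $U=(p_{ij})$, and the critical values $S_1,\dots,S_\mu$ satisfy
\begin{equation}\label{radius}
\max_k|S_k(t)|\leq\sigma(t)\leq2\max_k|S_k(t)|.
\end{equation}

\begin{lem}\label{expansion}
Let $F$ be a normalized unfolding with one parameter $\tau$, and write
\[\Theta(v)=v(0)\Big(1+\sum_{k\geq1}\tau^k\Psi_k\Big).\]
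Then the entries of $\Psi_k$ lie in $u^{-1}\CC[u^{-1}]$.
If $d_{ij}>0$, the coefficient of $\tau^k$ in $p_{ij}$ is $-d_{ij}$ times the coefficient of $u^{-1}$ in $(\Psi_k)_{ij}$.
\end{lem}
\begin{proof}
The matrix $\Psi=1+\sum\tau^k\Psi_k$ satisfies $\partial_\tau\Psi=-u^{-1}\Psi C$, where $C$ is the matrix for $\nabla_\tau$ in Definition~\ref{good}.
The first assertion follows by induction on $k$.
The same equation shows that the coefficient of $u^{-1}$ in $\Psi$ is $-\int_0^\tau C$.
For $d_{ij}>0$ we have $p_{ij}=d_{ij}\int_0^\tau C_{ij}$ by \eqref{flat}, since $p_{ij}(0)=0$.
\end{proof}

\subsection{Sums and $\mu$-constant families}
We need the following special case of the Thom--Sebastiani theorem for Brieskorn lattices \cite{SS}.

\begin{lem}\label{sum}
Let $h=y_1^N+\dots+y_K^N$ with $N\geq2$, and put $e_b:=[y^b\,dy]\in H_h$ for $b\in\{0,\dots,N-2\}^K$.
The exterior product identifies $H_f\otimes_{\CC[[u]]}H_h$ with $H_{f+h}$.
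The elements $v_i(0)\otimes e_b$ form a good basis, with exponents $\alpha_i+(K+|b|)/N$.
\end{lem}
\begin{proof}
The exterior product is compatible with the connections.
It is a map of free modules and an isomorphism modulo $u$, hence an isomorphism.
The $e_b$ form a basis of $H_h$.
The relations $N[y_l^Ny^bdy]=u(b_l+1)e_b$ give $u\nabla_ue_b=\frac{K+|b|}{N}e_b$.
So the matrix $U$ for $f+h$ is $U(0)\otimes1$, and the assertion follows.
\end{proof}

Varchenko proved that the spectral numbers are constant in a $\mu$-constant family \cite{Var1}.
We use this theorem in the following form.

\begin{prop}\label{lift}
Let $\Phi(z,\varepsilon)$ be a one-parameter unfolding of an isolated singularity $\Phi_0$.
Assume that, for all small $\varepsilon$, the origin is a critical point of $\Phi(\cdot,\varepsilon)$ with value $0$ and with Milnor number $\mu(\Phi_0)$.
Then every element of $H_{\Phi_0}\cap V^\beta G_{\Phi_0}$ is of the form $w(0)$, where $w\in H_\Phi$ and $\Theta(w)\in(V^\beta G_{\Phi_0})[[\varepsilon]]$.
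\end{prop}
\begin{proof}
Polynomial forms surject onto $H_{\Phi_0}/u^lH_{\Phi_0}$ for every $l$.
By Nakayama's lemma, the $\CC[[u]]$-module $H_{\Phi_0}\cap V^\beta G_{\Phi_0}$ is generated by classes of such forms.
It is enough to lift one such class $[\omega]$.

In a fixed small ball the origin is the only critical point of $\Phi(\cdot,\varepsilon)$.
The integrals of $e^{-\Phi/u}\omega$ over a fixed basis of relative cycles therefore have asymptotic expansions in the terms $u^\gamma(\log u)^l$.
The coefficients are holomorphic in $\varepsilon$, and the expansions may be differentiated in $\varepsilon$ \cite{AGV}.
Let $c_\varepsilon(\omega)$ be the finite vector of the coefficients with $\gamma<\beta$.
By Lemma~\ref{Vform}, the rank of the linear map $c_\varepsilon$ is the number of pairs $(\alpha,k)$ with $\alpha+k<\beta$, where $k\in\ZZ_{\geq0}$ and $\alpha$ runs over the spectral numbers of $\Phi(\cdot,\varepsilon)$.
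By Varchenko's theorem this rank is constant.

Choose polynomial forms $\omega_l$ such that the $c_0(\omega_l)$ are a basis of the image of $c_0$.
Then $c_\varepsilon(\omega)=\sum a_l(\varepsilon)c_\varepsilon(\omega_l)$ for holomorphic functions $a_l$, and $a_l(0)=0$ because $c_0(\omega)=0$.
Put $w:=[\omega-\sum a_l(\varepsilon)\omega_l]$.
The expansions of the integrals of $w$ have no terms with $\gamma<\beta$, and the same is true of their derivatives in $\varepsilon$.
Hence $(\nabla_\varepsilon^kw)(0)\in V^\beta G_{\Phi_0}$ for all $k$.
Up to the factors $k!$, these are the coefficients of $\Theta(w)$.
\end{proof}

Fix a good basis of $H_{\Phi_0}$, and let $G_-\subset G_{\Phi_0}$ be its span over $u^{-1}\CC[u^{-1}]$.
Lemma~\ref{Vform} gives
\begin{equation}\label{split}
G_{\Phi_0}=G_-\oplus H_{\Phi_0},\qquad V^\beta G_{\Phi_0}=(G_-\cap V^\beta)\oplus(H_{\Phi_0}\cap V^\beta).
\end{equation}

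\begin{cor}\label{normal}
In the situation of Proposition~\ref{lift}, let $w\in H_\Phi$ and write $\Theta(w)=\sum_{k\geq0}\varepsilon^kg_k$.
If $g_0\in V^\beta$ and $g_1,\dots,g_L\in G_-$, then $g_1,\dots,g_L\in V^\beta$.
\end{cor}
\begin{proof}
Let $H^\beta\subset H_\Phi$ be the inverse image of $V^\beta[[\varepsilon]]$ under $\Theta$.
By Proposition~\ref{lift} we have $w\in H^\beta+\varepsilon H_\Phi$.
Suppose that $w=w'+\varepsilon^kw''$ with $w'\in H^\beta$, $w''\in H_\Phi$ and $1\leq k\leq L$.
The coefficient of $\varepsilon^k$ in $\Theta(w')$ is $g_k-w''(0)$, and it lies in $V^\beta$.
By \eqref{split}, both $g_k$ and $w''(0)$ lie in $V^\beta$.
Applying Proposition~\ref{lift} to $w''(0)$, we get $w\in H^\beta+\varepsilon^{k+1}H_\Phi$.
We conclude by induction on $k$.
\end{proof}

\section{The size of the critical values}
\subsection{The comparison theorem}
This section is devoted to the following result.

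\begin{thm}\label{main}
Let $F$ be an unfolding of an isolated hypersurface singularity, and let $p_{ij}$ be the period functions of a good basis of $H_F$.
Then
\[
\sigma\ \asymp\ \max_{d_{ij}>0}|p_{ij}|^{1/d_{ij}}\ \asymp\ \max_{0<d_{ij}\leq 1}|p_{ij}|^{1/d_{ij}}.
\]
\end{thm}

The proof has three steps.
For a one-parameter unfolding, we bound the period functions by $\sigma$, using an auxiliary $\mu$-constant family (Proposition~\ref{upper}).
We then rescale the equations \eqref{flat} and find that the bound is attained in degree at most one (Proposition~\ref{lower}).
The valuative criterion for integral dependence gives the general case.

In the next two subsections, $F(x,\tau)$ is a normalized unfolding with one parameter.
Its relative critical set $\Gamma=\{\partial_xF=0\}$ is a curve which is finite over the $\tau$-line.
The critical values are Puiseux series $S_k(\tau)$, and we set
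\[\nu:=\min_k\ord S_k\in\QQ_{>0}\cup\{\infty\}.\]
By \eqref{radius}, $\nu$ is the order of $\sigma$.

\subsection{The upper bound for the period functions}
Let $N\geq2$ and $K\geq1$ be integers with $N/K<\nu$.
We put $\eta:=y_1\cdots y_K$ and
\[
\Phi(x,y,\varepsilon):=F(x,\varepsilon\eta)+y_1^N+\dots+y_K^N.
\]
This is an unfolding of the function $\Phi_0=f+h$ of Lemma~\ref{sum}.

\begin{lem}\label{constant}
The unfolding $\Phi$ satisfies the assumption of Proposition~\ref{lift}.
\end{lem}
\begin{proof}
Fix a real number $r'$ with $N/K<r'\leq\nu$.
On the branch of $\Gamma$ with critical value $S_k$, the chain rule gives $\tau\partial_\tau F=\tau S_k'(\tau)$.
Hence $|\tau\partial_\tau F|\leq c|\tau|^{r'}$ on $\Gamma$ for some constant $c$.

Let $(x,y)$ be a critical point of $\Phi(\cdot,\cdot,\varepsilon)$, with $(x,y,\varepsilon)$ near the origin, and put $\tau=\varepsilon\eta$.
Then $(x,\tau)\in\Gamma$, and the equations $y_l\partial_{y_l}\Phi=0$ read
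\begin{equation}\label{crit}
Ny_l^N=-\tau\,\partial_\tau F(x,\tau)\qquad(1\leq l\leq K).
\end{equation}
Multiplying them, we obtain $|\eta|^N\leq(c/N)^K|\varepsilon\eta|^{r'K}$.
Since $r'K>N$, this forces $\eta=0$ in a sufficiently small neighborhood of the origin.
Then $\tau=0$, so that $x=0$, and $y=0$ by \eqref{crit}.
Thus no other critical point appears near the origin.
By conservation of the total Milnor number, the origin has Milnor number $\mu(\Phi_0)$.
Its critical value is $F(0,0)=0$.
\end{proof}

\begin{prop}\label{upper}
If $d_{ij}>0$, then $\ord p_{ij}\geq\nu d_{ij}$.
\end{prop}
\begin{proof}
Suppose that $\tau^k$ occurs in $p_{ij}$, so that $k\geq1$.
It suffices to prove $k\geq rd_{ij}$ for every positive rational number $r<\nu$.
Write $r=N/K$ with $N\geq k+2$; the fraction need not be in lowest terms.
Let $\Phi$ be the corresponding unfolding, and equip $H_{\Phi_0}$ with the good basis of Lemma~\ref{sum}.

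Represent $v_j$ by a form $\omega_j(x,\tau,u)$ and put
\[w:=[\omega_j(x,\varepsilon\eta,u)\wedge dy]\in H_\Phi.\]
We have $\Phi-\Phi_0=F(x,\varepsilon\eta)-f(x)$.
So $\Theta(w)$ is obtained by substituting $\tau=\varepsilon\eta$ in the expansion which defines $\Theta(v_j)$.
In the notation of Lemma~\ref{expansion}, this gives $\Theta(w)=\sum_l\varepsilon^lg_l$ with
\[
g_0=v_j(0)\otimes[dy],\qquad
g_l=\sum_{i'}(\Psi_l)_{i'j}\,v_{i'}(0)\otimes[\eta^ldy]\quad(l\geq1).
\]
For $l\leq N-2$, the class $[\eta^ldy]$ is the basis element $e_{(l,\dots,l)}$.
Therefore $g_1,\dots,g_k\in G_-$ by Lemma~\ref{expansion}.
Moreover $g_0\in V^\beta$ for $\beta=\alpha_j+K/N$.
By Lemma~\ref{constant} and Corollary~\ref{normal}, we get $g_k\in V^\beta$.

By Lemma~\ref{expansion} and the choice of $k$, the element $u^{-1}v_i(0)\otimes e_{(k,\dots,k)}$ occurs in $g_k$ with a nonzero coefficient.
Lemmas~\ref{Vform} and~\ref{sum} now yield
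\[
\alpha_i-1+\frac{K(k+1)}{N}\geq\alpha_j+\frac KN,
\]
that is, $k\geq rd_{ij}$.
\end{proof}

\subsection{The period functions of degree at most one}

\begin{prop}\label{lower}
We have
\[
\nu=\min_{d_{ij}>0}\frac{\ord p_{ij}}{d_{ij}}=\min_{0<d_{ij}\leq1}\frac{\ord p_{ij}}{d_{ij}}.
\]
\end{prop}
\begin{proof}
By Proposition~\ref{upper}, we may assume $\nu<\infty$, and we have to find $i,j$ with $0<d_{ij}\leq1$ and $\ord p_{ij}=\nu d_{ij}$.
For small real $\tau>0$, consider
\[
\widetilde U:=\tau^{-\nu}\,\tau^{\nu A}\,U\,\tau^{-\nu A},\qquad
\widetilde C:=\tau^{1-\nu}\,\tau^{\nu A}\,C\,\tau^{-\nu A}.
\]
These matrices commute by \eqref{flat}, and their entries are
\[
\widetilde U_{ij}=\tau^{-\nu d_{ij}}p_{ij},\qquad \widetilde C_{ij}=\tau^{1-\nu d_{ij}}C_{ij}.
\]
We compute their limits as $\tau\to0$.
\begin{enumerate}
\item[(i)] If $d_{ij}<0$, both entries tend to $0$.
\item[(ii)] If $d_{ij}=0$, then $\widetilde U_{ij}\to R_{ij}:=p_{ij}(0)$ and $\widetilde C_{ij}\to0$.
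\item[(iii)] If $d_{ij}>0$, then $\widetilde U_{ij}$ has a limit $E_{ij}$ by Proposition~\ref{upper}.
It is nonzero exactly when $\ord p_{ij}=\nu d_{ij}$.
Since $C_{ij}=p_{ij}'/d_{ij}$ by \eqref{flat}, we have $\widetilde C_{ij}\to\nu E_{ij}$.
\end{enumerate}
Set the remaining entries of $R$ and $E$ equal to zero.
Then $\widetilde U\to R+E$ and $\widetilde C\to\nu E$, and hence $[R,E]=0$.

The eigenvalues of $\widetilde U$ are the numbers $\tau^{-\nu}S_k(\tau)$.
By the definition of $\nu$, one of them has a nonzero limit, so $R+E$ is not nilpotent.
The matrix $R$ is nilpotent, because $R_{ij}\neq0$ implies $\alpha_i=\alpha_j+1$.
As $R$ commutes with $E$, it follows that $E$ is not nilpotent.
A matrix whose nonzero entries all satisfy $\alpha_i<\alpha_j$ is nilpotent.
Therefore $E_{ij}\neq0$ for some pair with $\alpha_i\geq\alpha_j$.
This pair satisfies $0<d_{ij}\leq1$ and $\ord p_{ij}=\nu d_{ij}$.
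\end{proof}

\subsection{The proof of Theorem~\ref{main}}
\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $F$ is normalized.
Write
\[\det(z-U(t))=z^\mu+a_2(t)z^{\mu-2}+\dots+a_\mu(t).\]
By \eqref{radius} and the usual bounds between the roots and the coefficients of a polynomial, we have $\sigma\asymp\max_k|a_k|^{1/k}$.
Choose a positive multiple $e$ of $\mu!$ such that $e/d_{ij}$ is an integer whenever $d_{ij}>0$.
Define ideals of $\CC\{t\}$ by
\[
\mathfrak a:=(a_k^{e/k}\mid2\leq k\leq\mu),\qquad
\mathfrak b:=(p_{ij}^{e/d_{ij}}\mid d_{ij}>0),\qquad
\mathfrak c:=(p_{ij}^{e/d_{ij}}\mid0<d_{ij}\leq1).
\]
Let $\gamma\colon(\CC,0)\to(T,0)$ be a holomorphic arc.
The pullback of $F$ by $\gamma$ is normalized, and the pullback of our basis is good, with period functions $p_{ij}\circ\gamma$.
By Proposition~\ref{lower}, the three ideals have the same order along $\gamma$.

For two ideals of $\CC\{t\}$, the following conditions are equivalent \cite{LT}: they have the same order along every arc; they have the same integral closure; the maxima of the absolute values of their generators are comparable near $0$.
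Applying this to $\mathfrak a$, $\mathfrak b$ and $\mathfrak c$ and taking $e$-th roots, we obtain the theorem.
\end{proof}

\begin{rem}
The ideal $\mathfrak a$ defines the indeterminacy of the projectivized Lyashko--Looijenga map $t\mapsto[a_2:\dots:a_\mu]\in\mathbb P(2,\dots,\mu)$.
If $\sigma\not\equiv0$, the proof shows that this map becomes holomorphic on the normalized blow-up of $\mathfrak c$.
Together with \cite{Gab,Laz,Le}, it also shows that the $\mu$-constant stratum is, as a set,
\[\{t\in T\mid p_{ij}(t)=0\ \text{whenever}\ 0\leq\alpha_i-\alpha_j<1\}.\]
\end{rem}

\section{Applications}
\subsection{One-parameter deformations}
For an unfolding $F$ with one parameter, we denote the order of $\sigma$ by $\nu(F)$.
Proposition~\ref{lower} restricts its possible values.

\begin{cor}\label{exponents}
If $\nu(F)<\infty$, there are an integer $k\geq1$ and spectral numbers $\alpha,\alpha'$ of $f$ with $0\leq\alpha-\alpha'<1$ such that
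\[\nu(F)=\frac{k}{1-(\alpha-\alpha')}.\]
\end{cor}

For $g\in\CC\{x\}$ we set
\[
\rho(g):=\sup\{\rho\mid g\cdot V^\beta\Omega_f\subset V^{\beta+\rho}\Omega_f\ \text{for all}\ \beta\}.
\]

\begin{cor}\label{first}
Let $F=f+\tau g+O(\tau^2)$ with $g(0)=0$.
If $\rho(g)<1/2$, then
\[\nu(F)=\frac1{1-\rho(g)}.\]
If $\rho(g)\geq1/2$, then $\nu(F)\geq2$.
\end{cor}
\begin{proof}
The matrix $C(0)$ represents multiplication by $g$ on $\Omega_f$.
Its trace is zero, since $g$ acts nilpotently.
By \eqref{flat} we have $p_{ij}=d_{ij}C_{ij}(0)\tau+O(\tau^2)$ for $d_{ij}>0$.
By Lemma~\ref{Vform}, $1-\rho(g)$ is the largest $d_{ij}$ with $C_{ij}(0)\neq0$ (or $-\infty$ if $C(0)=0$).

We apply Proposition~\ref{lower}.
If $\rho(g)<1$, its first equality gives $\nu(F)\leq1/(1-\rho(g))$.
In its second minimum, a function $p_{ij}$ of order at least two contributes at least $2$.
A function of order one can occur only if $\rho(g)<1$, and it contributes at least $1/(1-\rho(g))$.
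Both assertions follow.
\end{proof}

Thus, when $\nu(F)<2$, it depends only on the class of $g$ in the Jacobian algebra.
In particular, for every $r\leq2$, the functions $g$ with $g(0)=0$ and $\nu(f+\tau g)\geq r$ form a vector space containing the Jacobian ideal.

\subsection{Vanishing along a subvariety}
Let $Z\subset(T,0)$ be a reduced analytic germ with ideal $I$.
We denote by $I^{(a)}$ the ideal of functions vanishing to order at least $a$ at every point of $Z$.
By the Zariski--Nagata theorem, this is the $a$-th symbolic power of $I$.
We write $|I^{(a)}|$ for the maximum of the absolute values of a finite set of generators.

\begin{thm}\label{symbolic}
Let $m\geq1$ be an integer.
Assume that $\sigma(t)=O(\operatorname{dist}(t,Z)^m)$ near every point of a dense open subset of $Z$.
Then, near $0$,
\[\sigma=O\Big(\max_{1\leq a\leq m}|I^{(a)}|^{m/a}\Big).\]
If moreover $Z$ is not contained in any smooth hypersurface, then $\sigma(t)=O(|t|^{m+1})$.
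\end{thm}
\begin{proof}
Let $p$ be a period function of degree $d\in(0,1]$, and put $a:=\lceil md\rceil$, so that $1\leq a\leq m$.
By Theorem~\ref{main}, we have $|p|\leq c\,\sigma^d$ on a neighborhood of $0$.
Hence $p$ vanishes to order at least $a$ on a dense subset of $Z$.
By continuity of its derivatives, $p\in I^{(a)}$.
Since $1/d\geq m/a$, we get $|p|^{1/d}=O(|I^{(a)}|^{m/a})$.
The first assertion now follows from Theorem~\ref{main}.

If $Z$ lies in no smooth hypersurface, every element of $I$ vanishes to order at least two at $0$.
The derivatives of $p$ of order at most $a-1$ lie in $I$, so $p$ vanishes to order at least $a+1$ at $0$.
Because $d\leq1$, we have
\[\frac{a+1}{d}\geq m+\frac1d\geq m+1.\]
Therefore $|p|^{1/d}=O(|t|^{m+1})$, and we apply Theorem~\ref{main} again.
\end{proof}

For $m=2$ the first assertion reads $\sigma=O(|I^{(2)}|)$, since $I^2\subset I^{(2)}$.

\begin{rem}\label{roots}
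Let $Z\subset\CC^s$ be the union of the coordinate axes, where $s>m+1$.
The roots of $z^{s-1}-(t_1\cdots t_s)^m$ are $O(\operatorname{dist}(t,Z)^m)$ near each point of $Z\setminus\{0\}$.
Along the diagonal, their diameter has order $ms/(s-1)<m+1$.
By Theorem~\ref{symbolic}, they are not the set of critical values of any unfolding over $(\CC^s,0)$ of an isolated singularity, in any number of variables.
\end{rem}

\subsection{The flat coordinates do not suffice}\label{example}
We show that Theorem~\ref{main} fails if only the first column of $(p_{ij})$ is used.
Let
\[f=x^5+x^2y^3+y^7,\qquad F=f+\tau y.\]
The function $f$ is convenient and non-degenerate for its Newton polygon, so $V^\bullet\Omega_f$ is the Newton filtration \cite{MS88}.
The Newton degree of $x^{a-1}y^{b-1}dx\wedge dy$ is $\min\{(a+b)/5,(2a+b)/7\}$.
Hence $\alpha_1=2/5$ and $y\,\Omega_f\subset V^{4/7}\Omega_f$.

If $d_{i1}>0$ and $p_{i1}$ has order one, then $C_{i1}(0)\neq0$.
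This implies $\alpha_i\geq4/7$, that is, $d_{i1}\leq29/35$.
As $d_{i1}\leq1$ for all $i$, we obtain
\[\max_{d_{i1}>0}|p_{i1}(\tau)|^{1/d_{i1}}=O(|\tau|^{35/29}).\]
On the other hand, the six points with $x=0$ and $7y^6=-\tau$ are critical points of $F(\cdot,\cdot,\tau)$, and they have the six distinct critical values $6\tau y/7$.
Thus $\sigma(\tau)\geq c\,|\tau|^{7/6}$ for some $c>0$, and $7/6<35/29$.

\end{document}
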